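# An elementary proof of Hartogs extension for overdetermined elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palamodov's extension theorem says that solutions of an overdetermined elliptic system with analytic coefficients extend across a neighbourhood of any $C^1$ submanifold of sufficiently small dimension. We prove it using Fourier series, the Cauchy–Kovalevskaya theorem and the maximum principle in one complex variable. The proof uses no compatibility complex and solves no inhomogeneous overdetermined system. It also removes the freeness hypothesis of the original theorem and weakens its dimension hypothesis.

## 1. Introduction

Let $Pu=0$ be a finite linear system of differential equations for $u=(u_1,\dots,u_q)$, with complex-valued real-analytic coefficients on an open set $X\subset\mathbb R^n$. Write $\operatorname{Sol}(\Omega)$ for its distribution solutions on an open set $\Omega\subset X$.

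Fix $p\in X$. Let $\mathcal O$ be the ring of analytic germs at $p$, let $D$ be the ring of differential operators over $\mathcal O$, and let $D_j$ consist of the operators of order at most $j$. Let $M$ be the quotient of $D^q$ by the left submodule generated by the rows of $P$. Filter it by $M_j=\sum_iD_{j-\rho_i}e_i$, where the $e_i$ are the standard generators and the $\rho_i$ are any integer shifts. Then $\operatorname{gr}M$ is finitely generated over the Noetherian ring $\mathcal O[\xi_1,\dots,\xi_n]$.

The *characteristic variety* $V_p\subset\mathbb C^n$ is the support of the $\mathbb C[\xi]$-module $\operatorname{gr}M\otimes_{\mathcal O}\mathbb C$. If the support is empty, we put $V_p=\{0\}$. It is an algebraic cone. The system is *elliptic* at $p$ if $V_p\cap\mathbb R^n=\{0\}$.

### Previous results

Ehrenpreis [2] and Palamodov [8] extended Hartogs' theorem to overdetermined systems with constant coefficients. For analytic coefficients, Kashiwara and Kawai [4, 5, 6] developed a microlocal approach to extension, in particular across non-characteristic real-analytic submanifolds. Uchida [12] generalized the local Bochner tube theorem (see [7]) to elliptic systems, also by microlocal methods. Our subject is the following result.

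**Palamodov's theorem** [9, Theorem 17]. *Let $d\ge0$. Suppose that at every $p\in X$ the system is elliptic, $\operatorname{gr}M$ is free over $\mathcal O$, and $\dim_{\mathbb C}V_p\le n-d-2$. Let $Y\Subset X$ be open, and let $S$ be a closed $C^1$ submanifold of $Y$ of dimension $d$. Then $S$ has an open neighbourhood $G$ such that every solution on $Y\setminus\overline G$ extends uniquely to a solution on $Y$.*

The statement in [9] prints "extension in $X$", which must be read as $Y$: a holomorphic function on $Y$ can have poles in $X\setminus\overline Y$. Our theorem also allows $Y=X$, the situation of [9, Example 1].

The only proof I know is the one in [9]. It constructs strict free resolutions, proves a quantitative Poincaré lemma for elliptic complexes, and applies an Ext-vanishing theorem to the dual complex. It then patches compactly supported solutions by induction over the flags of a polytope.

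### What is new

Let $N_p\subset\mathbb R^n$ be the conormal space of $S$ at $p$, and let $N_p^{\mathbb C}$ be its complexification.

**Theorem.** *Let $Y\subset X$ be open and connected, and let the system be elliptic at every point of $Y$. Let $S$ be a closed $C^1$ submanifold of $Y$ such that*
$$
\dim_{\mathbb C}\bigl(V_p\cap N_p^{\mathbb C}\bigr)\le\operatorname{codim}S-2\qquad\text{for all }p\in S. \tag{1}
$$
*Then there is a set $E\subset Y\setminus S$, closed in $Y$, such that the restriction map $\operatorname{Sol}(Y)\to\operatorname{Sol}(\Omega)$ is bijective for every connected open set $\Omega$ with $E\subset\Omega\subset Y$.*

*In particular, it is bijective for $\Omega=Y\setminus S$. It is also bijective for $\Omega=Y\setminus\overline G$, where $G$ is a suitable open neighbourhood of $S$ that can be chosen inside any prescribed neighbourhood.*

Palamodov's hypotheses imply (1), so his theorem follows by treating each component of $Y$ separately. Freeness and relative compactness are not needed. Taking $S$ to be a point gives the removal of small compact singularities with connected complement.

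For the Cauchy–Riemann system in $\mathbb C^\ell$, Palamodov's hypothesis is $\dim S\le\ell-2$, whereas (1) holds whenever $\dim S\le2\ell-3$. The function $1/z_1$ shows that the number $2$ in (1) cannot be replaced by $1$.

The main novelty is the proof. It rests on one local statement, Proposition 3, which is the same for every dimension of $S$. This is an extension theorem of Bochner type with a scale-invariant radius, and it is proved by estimating Fourier coefficients.

Several of the devices used are classical. The deformation in Step 1 of its proof follows Bony and Schapira [1]. The lens-shaped coordinates and the use of a transposed operator come from Holmgren's uniqueness proof. Lemma 2 is in the spirit of the subharmonic-function proof of Kashiwara's "watermelon" theorem (see [10]).

### Results used without proof

Besides elementary commutative algebra and function theory, we use three textbook facts.

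**(A) Analytic regularity** [3, §8.6]. Distribution solutions of a scalar elliptic equation $Qu=0$ with analytic coefficients are analytic.

**(CK) The linear Cauchy–Kovalevskaya theorem** [11, §17]. Consider a square system $\partial_sv=\sum_lB_l\partial_{z_l}v+B_0v$ whose coefficients are holomorphic and bounded by $C$ for $|(s,z)|<R$. Prescribe $v(0,z)$, holomorphic for $|z|<R$. Then there is a unique holomorphic solution germ at $0$. It extends to a ball whose radius depends only on $C$, $R$ and the dimensions.

**(Z) Zerner's corollary of that theorem** [13], [3, §9.4]. Let $u$ be a holomorphic solution of a scalar equation $Qu=0$ on an open set in $\mathbb C^n$. Suppose that near a boundary point $z_0$ the coefficients are holomorphic and the set is $\{h<0\}$, with $h$ real and $C^1$. If the principal symbol of $Q$ is nonzero at $(z_0,\partial h/\partial z(z_0))$, then $u$ extends holomorphically near $z_0$.

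Below, $B(a,r)$ is an open real ball, and "near a set" means on some neighbourhood of it.

## 2. Equations for a single component

**Lemma 1.** *Let the system be elliptic at $p$. Fix $i$, and let $u$ denote the $i$-th component of a solution.*

*(a) There is a scalar operator $Q$, elliptic at $p$, such that $Qu=0$.*

*(b) Suppose that $V_p\cap(\mathbb C^2\times\{0\})=\{0\}$. Write $x=(x_1,x_2,y)$, with $y\in\mathbb R^m$ and $m=n-2$. For some $N\ge1$, the vector $U=(\partial^\alpha u)_{|\alpha|<N}$ satisfies*
$$
\partial_{x_\nu}U=\sum_{l=1}^mA_{\nu l}(x)\,\partial_{y_l}U+A_{\nu0}(x)\,U,\qquad \nu=1,2. \tag{2}
$$

*The operator $Q$ and the matrices $A_{\nu l}$ are analytic on a neighbourhood of $p$ and do not depend on the solution. The equations hold for solutions on any open subset of that neighbourhood.*

*Proof.* Put $e=e_i$ and $I=\{A\in D:Ae=0\}$. For $A\in I$, the equation $Au=0$ is a differential consequence of the system on a neighbourhood of $p$. The principal symbols at $p$ of the elements of $I$ span a homogeneous ideal $J\subset\mathbb C[\xi]$. We first check the standard fact that all zeros of $J$ lie in $V_p$.

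Let $\zeta\notin V_p$. By Nakayama's lemma, some $f\in\mathcal O[\xi]$ with $f(p,\zeta)\ne0$ annihilates $\operatorname{gr}M$. Passing to a homogeneous component, we may assume that $f$ is homogeneous, of degree $\mu$. An operator $F$ with principal symbol $f$ then satisfies $FM_j\subset M_{j+\mu-1}$.

Give $De$ the filtration induced from $M$. Its graded module is a submodule of $\operatorname{gr}M$, so it has finitely many homogeneous generators. Lifting them and inducting on $j$ gives $De\cap M_j\subset D_{j+j_0}e$ for a fixed $j_0$. Hence
$$
F^ke\in D_{k\mu-k+\rho_i+j_0}\,e .
$$
For large $k$ this says that $F^ke=Re$ with $\operatorname{ord}R<k\mu$. Thus $F^k-R\in I$ and $f(p,\cdot)^k\in J$, so $\zeta$ is not a zero of $J$.

(a) Let $f_j$ be homogeneous generators of $J$, of degrees $\mu_j$, and take an integer $\mu>\max\mu_j$. The homogeneous polynomial $\sum_jf_j\bar f_j\,(\xi\cdot\xi)^{\mu-\mu_j}$, where the bar conjugates coefficients, belongs to $J$ and is positive on $\mathbb R^n\setminus\{0\}$. It is the principal symbol at $p$ of some $Q\in I$.

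(b) By the Nullstellensatz, there is an $N\ge1$ such that every monomial $\xi_1^j\xi_2^{N-j}$ belongs to $J+(\xi_3,\dots,\xi_n)$. So $I$ contains $N+1$ operators of order $N$ in which the coefficients of the derivatives $\partial_{x_1}^j\partial_{x_2}^{N-j}$ form the identity matrix at $p$. Inverting this matrix near $p$ expresses these $N+1$ derivatives of $u$ through the other derivatives of order at most $N$. Each of the latter is a component of $U$ or of some $\partial_{y_l}U$. This gives (2). ∎

By (a) and (A), all solutions of an elliptic system are analytic.

## 3. A lemma in one complex variable

**Lemma 2.** *For every $\alpha\in(0,1]$ there is a $\gamma>0$ with the following property. Let $\lambda\ge0$, and let $f$ be holomorphic near the closed unit disc, with*
$$
|f(z)|\le e^{\lambda}\quad(|z|\le1),\qquad |f(x)|\le e^{-\alpha\lambda|x|}\quad(-1\le x\le1).
$$
*Then $|f(z)|\le e^{-\gamma\lambda}$ for $|z|\le\gamma$.*

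*Proof.* Put $\beta=2\alpha/\pi$. For $z=x+iy$ in the upper half-disc, let $\psi=|\arg(-iz)|\in[0,\pi/2]$. Consider
$$
H(z)=\beta\bigl(y\log|z|-\psi|x|\bigr)+2(x^2-y^2+2y).
$$
The first bracket is $\operatorname{Im}(z\log(-iz))$, so $H$ is harmonic and continuous up to the boundary. On the diameter, $H\ge-\alpha|x|$. On the semicircle we have $y\ge y^2$, so $H\ge2-\alpha\ge1$. The maximum principle gives $\log|f|\le\lambda H$.

Choose $\rho\in(0,1)$ with $\beta\log\rho+4\le-\beta$ and $4\rho\le\beta$. On the upper half of the circle $|z|=\rho$ we have
$$
y+\psi|x|=\rho(\cos\psi+\psi\sin\psi)\ge\rho(\cos^2\psi+\sin^2\psi)=\rho,
$$
and therefore
$$
H\le-\beta(y+\psi|x|)+2\rho^2\le-\beta\rho/2.
$$
The same argument applies to $f(-z)$. Thus $|f|\le e^{-\lambda\beta\rho/2}$ on the whole circle $|z|=\rho$, and hence inside it. Take $\gamma=\beta\rho/2$. ∎

## 4. Extension from a wedge

Let
$$
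W=\{(x_1,x_2,y)\in\mathbb R^n:\ |x|\le1,\ \ x_2+|x_1|\ge0\}.
$$
This is a compact connected wedge of opening $3\pi/2$, with the origin on its edge.

**Proposition 3.** *Let a scalar operator $Q$, elliptic at $0$, and matrices $A_{\nu l}$ be given, all analytic near $0$. There are $r_0,\varepsilon\in(0,1)$ with the following property. Let $0<r\le r_0$ and $a\in\mathbb R^n$, $|a|\le r$. Suppose that $u$ is analytic near $a+rW$, that $Qu=0$, and that $U=(\partial^\alpha u)_{|\alpha|<N}$ satisfies (2). Then the germ of $u$ at $a$ extends analytically to $B(a,\varepsilon r)$.*

The idea is to expand $U$ in a Fourier series in the edge variables, on a hypersurface through $a$. Ellipticity bounds the $k$-th coefficient by $e^{-c|k||t|}$, where $t$ is the remaining variable on the hypersurface. This gives no decay at $t=0$. But (2) makes the coefficient holomorphic in $t$ on a fixed disc, and Lemma 2 then supplies the missing decay.

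*Proof.* Choose $r_0$ and $c\in(0,1/2)$ so that, on the complex ball $|z|<3r_0$, all coefficients are holomorphic and bounded, and the principal symbol of $Q$ satisfies
$$
\sigma_Q(z,\zeta)\ne0\qquad\text{whenever }|\operatorname{Re}\zeta|=1,\ |\operatorname{Im}\zeta|\le2c. \tag{3}
$$
Replace $u$ and $U$ by $u(a+rx)$ and $U(a+rx)$. This preserves (3), the form of (2), and the bound on the coefficients of (2), all now on $|z|<2$. So $u$ is analytic near $W$, and we must extend its germ at $0$ to a ball of uniform radius. Here *uniform* means independent of $a$, $r$ and $u$. The constants $\kappa,c_1,C,\delta,\gamma$ below are all uniform.

**Step 1. Complex extension by ellipticity.** Put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus W)$. We claim that $u$ extends holomorphically near the compact set
$$
K=\{x+i\xi:\ x\in W,\ |\xi|\le c\,d(x)\}.
$$

For a closed ball $\overline B(b,\rho)\subset W$, consider the compact convex sets
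$$
\Lambda_\tau=\{x+i\xi:\ \rho|\xi|\le\tau(\rho^2-|x-b|^2)\},\qquad0<\tau\le c.
$$
For small $\tau$, the function $u$ is holomorphic near $\Lambda_\tau$. Let $\tau_*$ be the supremum of the $\tau\le c$ for which it extends near $\Lambda_\tau$. Then $u$ extends to the interior of $\Lambda_{\tau_*}$ and satisfies $Qu=0$ there.

At the real boundary points of $\Lambda_{\tau_*}$, the function $u$ is already analytic. At the other boundary points the boundary is smooth, with complex conormal proportional to
$$
\xi/|\xi|+2i\tau_*(x-b)/\rho.
$$
So $u$ extends there by (3) and (Z). The extensions to small balls centred on the boundary agree with each other, since by convexity any nonempty intersection of two such balls meets the interior. Hence $u$ extends near $\Lambda_{\tau_*}$, which forces $\tau_*=c$.

A non-real point $b+i\xi$ of $K$ lies in the set $\Lambda_c$ built on $\overline B(b,d(b))$. Thus $K$ is covered by open convex sets, invariant under conjugation, to each of which $u$ extends from its real points. A nonempty intersection of two such sets is convex and meets $\mathbb R^n$, so the extensions agree. This proves the claim.

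The components of $U$ are multiples of derivatives of $u$, so $U$ is also holomorphic near $K$. Multiplying $u$ by a positive constant, we assume that
$$
|U|\le1\quad\text{on }K. \tag{4}
$$

**Step 2. Making the edge variables periodic.** For a small $\kappa>0$, put
$$
\phi(y)=\prod_{l=1}^m\Bigl(1-\frac{y_l^2}{\kappa^2}\Bigr),\qquad
\Psi(t,s,y)=\Bigl(t\phi(y),\ s\phi(y)+\sum_ly_l^2,\ y\Bigr).
$$
We work on the complex polydisc $|t|,|s|\le\kappa^2$, $|y_l|\le2\kappa$. There $\phi=O(1)$ and $\phi_l:=\partial\phi/\partial y_l=O(1/\kappa)$. Take $\kappa$ so small that $|\Psi|\le1/2$ on the polydisc and $n\kappa^2\le1$.

Let $w=U\circ\Psi$, where defined. With the derivatives of $U$ evaluated at $\Psi$, the chain rule gives
$$
\partial_tw=\phi\,\partial_{x_1}U,\qquad \partial_sw=\phi\,\partial_{x_2}U,
$$
$$
\partial_{y_l}w=\partial_{y_l}U+t\phi_l\,\partial_{x_1}U+(s\phi_l+2y_l)\,\partial_{x_2}U.
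$$
Substituting (2) in the last line yields
$$
\partial_yw=(\mathrm{Id}+O(\kappa))\,\partial_yU+O(\kappa)\,w.
$$
The matrices here are holomorphic on the polydisc and independent of $u$, and the bounds are uniform. Fix $\kappa$ so small that the first $O(\kappa)$ has norm at most $1/2$. We can then solve for $\partial_yU$. By (2), both $\partial_tw$ and $\partial_sw$ equal $\phi$ times a linear combination of $w$ and the $\partial_{y_l}w$, with uniformly bounded holomorphic matrix coefficients.

Now substitute $y_l=\kappa\sin\theta_l$, noting that $|y_l|<2\kappa$ when $|\operatorname{Im}\theta_l|\le1$. Let $\Phi(t,s,\theta)$ be the resulting map, and let $v=U\circ\Phi$. We have
$$
\phi=\prod_j\cos^2\theta_j,\qquad
\phi\,\partial_{y_l}w=\kappa^{-1}\cos\theta_l\prod_{j\ne l}\cos^2\theta_j\ \partial_{\theta_l}v.
$$
So the factor $\phi$ cancels the singularity of the substitution, and we obtain
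$$
\partial_tv=\sum_lB_l\,\partial_{\theta_l}v+B_0v,\qquad
\partial_sv=\sum_lB'_l\,\partial_{\theta_l}v+B'_0v. \tag{5}
$$
The coefficients are $2\pi$-periodic in each $\theta_l$. They are holomorphic and uniformly bounded for $|t|,|s|\le\kappa^2$, $|\operatorname{Im}\theta_l|\le1$.

Let $t$ and $\theta$ be real, with $|t|\le\kappa^2$. The point $x=\Phi(t,0,\theta)$ satisfies
$$
x_2+|x_1|=\kappa^2\sum_l\sin^2\theta_l+|t|\prod_l(1-\sin^2\theta_l)\ge|t|,
$$
because $\prod(1-a_l)\ge1-\sum a_l$ for $a_l\in[0,1]$. Also $|x|\le1/2$. Hence $x\in W$ and $d(x)\ge|t|/2$. In particular, $v$ is analytic and satisfies (5) near all these points $(t,0,\theta)$.

Since $d$ is 1-Lipschitz, $K$ contains the complex ball of radius $c|t|/4$ about $x$. The derivatives of $\Phi$ are bounded, so (4) gives a constant $c_1\in(0,1]$ such that
$$
v(t,0,\cdot)\text{ is holomorphic near the strip }|\operatorname{Im}\theta|\le c_1|t|,\text{ and }|v|\le1\text{ on it}. \tag{6}
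$$

**Step 3. The Fourier coefficients.** Set $s=0$ in this step. Integrals are taken over $(\mathbb R/2\pi\mathbb Z)^m$ with normalized measure; for $m=0$ this torus is a point. Fix a standard basis row vector $\mathbf e$. For $k\in\mathbb Z^m$, put
$$
g_k(\theta)=e^{-ik\cdot\theta}\mathbf e,\qquad f_k(t)=\int g_k(\theta)\,v(t,0,\theta)\,d\theta.
$$
Each $f_k$ is real-analytic on $[-\kappa^2,\kappa^2]$. By (6), shifting $\theta$ to $\theta-ic_1|t|k/|k|$ when $k\ne0$ gives
$$
|f_k(t)|\le e^{-c_1|k||t|}\qquad(-\kappa^2\le t\le\kappa^2). \tag{7}
$$

Next we continue $f_k$ to complex $t$. The first equation in (5) contains no $s$-derivative. For a periodic row vector $g(t,\theta)$, integration by parts therefore gives
$$
\frac d{dt}\int gv\,d\theta=\int(Tg)v\,d\theta,\qquad
Tg=\partial_tg-\sum_l\partial_{\theta_l}(gB_l)+gB_0.
$$
Hence $f_k^{(j)}=\int(T^jg_k)v\,d\theta$.

For real $\theta$, consider the complex polydisc with centre $(0,\theta)$ and all radii equal to $\kappa^2$. On it $|g_k|\le e^{|k|}$. By Cauchy's inequality, if we decrease all radii by $\kappa^2/j$, one application of $T$ multiplies the supremum norm by at most $Cj$. Doing this $j$ times, and using $|v|\le1$, we get
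$$
|f_k^{(j)}(0)|\le(Cj)^je^{|k|}\le(eC)^j\,j!\,e^{|k|}.
$$
Put $\delta=\min\{\kappa^2,1/(2eC)\}$. The Taylor series of $f_k$ at $0$ converges near the complex disc $|t|\le\delta$. It agrees with $f_k$ on $[-\delta,\delta]$ by analyticity, and it satisfies
$$
|f_k(t)|\le2e^{|k|}\qquad(t\in\mathbb C,\ |t|\le\delta). \tag{8}
$$

By (7) and (8), Lemma 2 applies to $f_k(\delta z)/2$ with $\lambda=|k|$ and $\alpha=c_1\delta$. It gives
$$
|f_k(t)|\le2e^{-\gamma|k|}\qquad(t\in\mathbb C,\ |t|\le\gamma\delta).
$$
Summing the Fourier series $\sum_kf_k(t)e^{ik\cdot\theta}$ for each $\mathbf e$, we see that $v(t,0,\theta)$ extends holomorphically to the uniform domain
$$
|t|<\gamma\delta,\qquad|\operatorname{Im}\theta|<\gamma.
$$

**Step 4. Leaving the hypersurface.** Apply (CK) to the second equation in (5), with these data on $s=0$. By uniqueness, the solution germ is the germ of $v$ at $0$. So this germ extends to a ball of uniform radius. The map $\Phi$ depends only on $\kappa$, fixes $0$, and has the invertible differential $\operatorname{diag}(1,1,\kappa,\dots,\kappa)$ there. Hence the germ of $U=v\circ\Phi^{-1}$, and with it the germ of $u$, extends to a ball of uniform radius $\varepsilon$. ∎

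## 5. Proof of the Theorem

By (1), $\operatorname{codim}S\ge2$. So the complement of $S$ in any connected open subset of $Y$ is dense and path connected.

**Choice of coordinates.** Let $p\in S$. We claim that $N_p$ contains a real 2-plane whose complexification meets $V_p$ only in $0$.

If the cone $V_p\cap N_p^{\mathbb C}$ has positive dimension, choose a nonzero point in each of its irreducible components. Then choose a real linear form on $N_p$ whose complexification vanishes at none of these points. Passing to its kernel lowers both the dimension of the space and the dimension of the cone by one. By (1), repeating this reduces the cone to $\{0\}$ while the space still has dimension at least $2$. This proves the claim.

Take orthonormal coordinates centred at $p$ in which $dx_1,dx_2$ span this plane. Then Lemma 1(b) applies. Since $S$ is $C^1$,
$$
|x_1|+|x_2|=o(|x|)\qquad\text{as }x\to0\text{ in }S. \tag{9}
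$$

**Local extension.** Choose $r_0$ and $\varepsilon$ in Proposition 3 that serve for all $q$ components. For small $r$, put
$$
a_p=(0,\varepsilon r/2,0),\qquad E_p=a_p+rW,\qquad B_p=B(a_p,\varepsilon r).
$$
Then $p\in B_p$. On $E_p$ we have $|x|\le2r$ and $x_2+|x_1|\ge\varepsilon r/2$. Since $\varepsilon$ is independent of $r$, (9) shows that $E_p\cap S=\varnothing$ for all small $r$.

For $p\in Y\setminus S$, let $B_p$ be a small ball centred at $a_p=p$, and put $E_p=\overline{B_p}$.

In both cases $E_p$ is a compact connected subset of $Y\setminus S$ containing $a_p$, and:

$$
\text{for every solution near }E_p,\text{ its germ at }a_p\text{ extends to a solution on }B_p. \tag{10}
$$

Indeed, the analytic extension satisfies $Pu=0$ by the identity theorem. The sets $B_p$ and $E_p$ can be taken arbitrarily small. We require that they lie within distance $\frac12\min\{1,\operatorname{dist}(p,\partial Y)\}$ of $p$. For $p\in S$ we also require $B_p\subset G_0$, where $G_0$ is the prescribed neighbourhood of $S$.

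**Gluing.** Write $Y$ as a locally finite union of compact sets, and cover each of them by finitely many balls $B_p$ with $p$ in that set. This gives data $(B_i,E_i,a_i)$ such that the $B_i$ cover $Y$. By the size restriction, the family $B_i\cup E_i$ is locally finite in $Y$.

Whenever $B_i\cap B_j\ne\varnothing$, choose a point $b_{ij}=b_{ji}\in(B_i\cap B_j)\setminus S$ and a path $\Gamma_{ij}$ in $B_i\setminus S$ from $a_i$ to $b_{ij}$. Put
$$
E=\bigcup_iE_i\ \cup\ \bigcup_{i,j}\Gamma_{ij}.
$$
This set misses $S$. It is closed in $Y$ by local finiteness, and it is connected because $Y$ is.

Let $\Omega$ be a connected open set with $E\subset\Omega\subset Y$, and let $u\in\operatorname{Sol}(\Omega)$. By (10), there are solutions $u^{(i)}$ on $B_i$ that equal $u$ near $a_i$. Analytic continuation along $\Gamma_{ij}$ and $\Gamma_{ji}$ gives $u^{(i)}=u=u^{(j)}$ near $b_{ij}$. Hence $u^{(i)}=u^{(j)}$ on the convex set $B_i\cap B_j$.

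The $u^{(i)}$ therefore define a solution on $Y$. It equals $u$ near each $a_i$, and hence on all of $\Omega$. It is the only extension, because solutions are analytic and $Y$ is connected. This proves the first assertion, which includes the case $\Omega=Y\setminus S$.

**The neighbourhood $G$.** Put
$$
\Omega_0=\bigcup_{x\in E}B\Bigl(x,\tfrac12\min\{1,\operatorname{dist}(x,S\cup\partial Y)\}\Bigr),\qquad G=Y\setminus\overline{\Omega_0}.
$$
The set $\Omega_0$ is open and connected, and it contains $E$. Every $p\in S$ has distance at least $\frac12\operatorname{dist}(p,E)>0$ from $\Omega_0$, so $G$ is an open neighbourhood of $S$. Each $B_i$ lies in $E$ or in $G_0$, so $G\subset G_0$. Finally,
$$
\Omega_0\subset Y\setminus\overline G\subset\overline{\Omega_0}.
$$
Thus $Y\setminus\overline G$ is connected and contains $E$, and the first assertion applies to it. ∎
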